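\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\textsc{Can Any Model Selection Procedure Escape the Impossibility Result for the Unconditional Distribution?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leeb and P\"otscher showed that the unconditional distribution function of certain post-model-selection estimators cannot be estimated uniformly consistently at any fixed argument $t$. Their local minimax bound for the probability of an error larger than $\delta$ approaches $1/2$ as $\delta\to0$. We replace $1/2$ by $1$. The minimax probability is at least $1-C\delta$, and the order $\delta$ is exact. This holds for a class of procedures that contains theirs, including AIC on any family of models, at every parameter value at which selection matters. We then treat arbitrary procedures that asymptotically select correct models. For a scalar target, either the estimator is asymptotically equivalent to unrestricted least squares, or uniformly consistent estimation is impossible at every $t$ with at most one exception. The exception can occur, at any prescribed $t$, and we determine exactly which families of models permit it. For a vector target the exceptions lie in the zero set of a nontrivial analytic function.

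\medskip
{\footnotesize\textsc{AMS Mathematics Subject Classification:} 62F10, 62F12, 62J05, 62C20.}
\end{abstract}

\section{Introduction and Overview}

If a model is chosen and then fitted on the same data, the distribution of the resulting estimator typically depends on the unknown parameter, even after centering. Leeb and P\"otscher (2008), henceforth LP, proved that this dependence cannot be removed by estimation. Consider a Gaussian linear regression with parameter $\theta$, a post-model-selection estimator $\tilde\theta$, and the cumulative distribution function (cdf) $G_{n,\theta,\sigma}$ of $\sqrt nA(\tilde\theta-\theta)$, where the matrix $A$ has $k$ rows. Write $R_n(t,\delta,\rho)$ for the minimax probability, over a ball of radius $\rho/\sqrt n$ around $\theta$, that an estimator of the cdf at $t$ errs by more than $\delta$. For a `general-to-specific' testing procedure, Theorem 2.3 of LP states that
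\begin{equation}\label{eq:old}
\sup_{\delta>0}\liminf_{n\to\infty}R_n(t,\delta,\rho_0)\ge 1/2
\end{equation}
for every $t$ and a suitable $\rho_0$, provided that $\theta$ lies in a submodel whose selection affects the estimator. It also states that the worst-case error probability of a \emph{consistent} estimator tends to one. Their Theorem 3.1 extends this to procedures that asymptotically reduce to a single $t$-test, at parameters with exactly one zero coordinate. (We use the numbering of the arXiv version.)

These results rest on the general bounds in Leeb and P\"otscher (2006a). Related impossibility results are given by Leeb and P\"otscher (2006b) for conditional distributions, by P\"otscher (2006) for a model averaging estimator, and by P\"otscher and Leeb (2009) for penalized estimators in a location model. Each of these papers analyzes specified procedures, and we know of no improvement of (\ref{eq:old}). LP expect the phenomenon to be present for most procedures, and possibly for all.

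We first show that the left-hand side of (\ref{eq:old}) equals $1$. More precisely,
\begin{equation}\label{eq:new}
1-C\delta\le\liminf_{n\to\infty}R_n(t,\delta,\rho_0)\le\limsup_{n\to\infty}R_n(t,\delta,\rho_0)\le\frac1{1+2\delta}\qquad(\delta>0).
\end{equation}
The upper bound is attained by guessing at random. Thus the data raise the worst-case chance of an accurate estimate by at most a constant factor. The procedure need not reduce to a $t$-test, and $\theta$ may have any number of zero coordinates.

We then ask whether impossibility holds for \emph{every} procedure at \emph{every} $t$. The difficulty is that the unconditional cdf is a sum over the candidate models, and the contributions of different models may cancel. For $k=1$ we show that cancellation cannot take place at two different arguments. It can take place at one: there are procedures that select submodels with positive limiting probability, and for which $G_{n,\theta,\sigma}(t_0)$ is nevertheless estimable uniformly over the whole parameter space. Such procedures exist if and only if the correct submodels supply at least two asymptotically distinct estimators of $A\theta$ other than zero and unrestricted least squares. For $k\ge2$ the exceptional arguments form a null set, which can contain a hyperplane.

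Section \ref{s2} introduces the framework and establishes (\ref{eq:new}). Section \ref{s3} treats arbitrary procedures, including consistent ones. Remarks and conclusions follow in Sections \ref{s4} and \ref{s5}, and the proofs are in the appendices. Inequalities between vectors are componentwise, $\|\cdot\|$ is the Euclidean norm, and $\Phi$ and $\phi$ are the standard normal cdf and density.

\section{Results for Conservative Model Selection Procedures}\label{s2}

Let $Y=X\theta+u$, where $X$ is a non-stochastic $n\times P$ matrix of rank $P<n$ and $u\sim N(0,\sigma^2I_n)$. Assume that $Q_n=X'X/n$ converges to a non-singular matrix $Q$. Probabilities are denoted by $P_{n,\theta,\sigma}$. For $r\subseteq f=\{1,\dots,P\}$ put $M_r=\{\vartheta\in\R^P:\vartheta_j=0\text{ for }j\notin r\}$. Let $\Pi_{n,r}$ and $\Pi_r$ be the projections onto $M_r$ that are orthogonal for the inner products given by $Q_n$ and $Q$, respectively. If $\hat\theta$ is the unrestricted least-squares estimator, then $\tilde\theta(r)=\Pi_{n,r}\hat\theta$ is the least-squares estimator in $M_r$. Its residual sum of squares is $RSS(r)$, and $\hat\sigma^2=RSS(f)/(n-P)$.

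\subsection{The Estimand and the Procedures}

Let $\RR$ be a family of subsets of $f$ with $f\in\RR$. A model selection procedure is any measurable, possibly randomized, function $\hat r$ of the data with values in $\RR$. Put $\tilde\theta=\tilde\theta(\hat r)$. For a $k\times P$ matrix $A$ of rank $k$ the estimand is
\[
G_{n,\theta,\sigma}(t)=P_{n,\theta,\sigma}\big(\sqrt nA(\tilde\theta-\theta)\le t\big)\qquad(t\in\R^k).
\]

Call $r$ \emph{relevant} if $A\Pi_r\ne A$, and \emph{irrelevant} otherwise. Equivalently, $r$ is relevant if $AQ^{-1}e_j\ne0$ for some $j\notin r$, where $e_j$ is the $j$-th standard basis vector. Supersets of irrelevant sets are therefore irrelevant. Let $\RR_\theta=\{r\in\RR:\theta\in M_r\}$ be the family of correct models, and let $\RR_\theta^*$ consist of its relevant members.

Fix $\theta$ and $\sigma$, and put $W_{n,r}=(RSS(r)-RSS(f))/\sigma^2$. We consider three conditions, each of which refers only to $P_{n,\theta,\sigma}$.
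\begin{itemize}
\item[(S0)] $P_{n,\theta,\sigma}(\hat r\in\RR_\theta)\to1$.
\item[(S1)] For some $0<K<\infty$ and all $r\in\RR_\theta$, \ $P_{n,\theta,\sigma}(\hat r=r,\ W_{n,r}>K)\to0$.
\item[(S2)] For some $\eta>0$ and all $r\in\RR_\theta$, \ $P_{n,\theta,\sigma}(\hat r\supsetneq r,\ W_{n,r}<\eta)\to0$.
\end{itemize}
Condition (S0) is vacuous at $\theta=0$. Condition (S1) says that a model which fits badly is not selected. Condition (S2) says that a model which fits very well is not passed over for a larger one. Nothing is assumed about the behavior between the two thresholds.

\subsection{Performance Limits}

For $s\subseteq f$ let $B_n(\rho,s)=\{\vartheta\in M_s:\|\vartheta-\theta\|<\rho/\sqrt n\}$ and
\[
R_n(t,\delta,\rho,s)=\inf_{\hat G_n(t)}\ \sup_{\vartheta\in B_n(\rho,s)}P_{n,\vartheta,\sigma}\big(|\hat G_n(t)-G_{n,\vartheta,\sigma}(t)|>\delta\big).
\]
The infimum is over all estimators, randomized ones included. We omit $s$ when $s=f$. An estimator is \emph{consistent at $\theta$} if $\hat G_n(t)-G_{n,\theta,\sigma}(t)\to0$ in $P_{n,\theta,\sigma}$-probability.

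\begin{theorem}\label{t1}
Suppose that (S0)--(S2) hold and that $\RR_\theta^*$ is not empty. Let $r_*$ be a maximal element of $\RR_\theta^*$ with respect to inclusion, and let $s\supseteq r_*$ be irrelevant (for instance, $s=f$). For every $t\in\R^k$ there are positive finite constants $\rho_0,\delta_0,C$, depending only on $t,Q,A,\sigma,\RR,K,\eta$, with the following properties. Every estimator that is consistent at $\theta$ satisfies
\begin{equation}\label{eq:cons}
\sup_{\vartheta\in B_n(\rho_0,s)}P_{n,\vartheta,\sigma}\big(|\hat G_n(t)-G_{n,\vartheta,\sigma}(t)|>\delta_0\big)\longrightarrow1 .
\end{equation}
Moreover, for every $\delta>0$,
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}R_n(t,\delta,\rho_0,s)\ge1-C\delta ,
\end{equation}
whereas $R_n(t,\delta,\rho_0,s)\le1/(1+2\delta)$ for all $n$.
\end{theorem}

The examples below show that this contains Theorems 2.3 and 3.1 of LP, with $1$ in place of $1/2$. Condition (S0) is well known in the first two examples; see LP.

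\medskip
\textbf{Example 1:} \textit{(General-to-specific testing)} Here $\RR$ consists of the sets $\{1,\dots,p\}$, $\mathcal O\le p\le P$. The selected order is the largest $q>\mathcal O$ for which the $t$-statistic $\mathcal T_q$ of the last coefficient in model $\{1,\dots,q\}$, studentized by $\hat\sigma$, satisfies $|\mathcal T_q|\ge c_q>0$. It is $\mathcal O$ if there is no such $q$. For $r=\{1,\dots,p\}$ we have $W_{n,r}=(\hat\sigma/\sigma)^2\sum_{q>p}\mathcal T_q^2$. Hence (S1) and (S2) hold with $K=2\sum_{q>\mathcal O} c_q^2$ and $\eta=\min_{q>\mathcal O} c_q^2/2$.

The vector $C_\infty^{(q)}$ of LP is the image under $A$ of a vector that spans the $Q$-orthogonal complement of $M_{\{1,\dots,q-1\}}$ in $M_{\{1,\dots,q\}}$. If $q^*>\mathcal O$ is the largest $q$ with $C_\infty^{(q)}\neq0$, then $\{1,\dots,p\}$ is relevant exactly for $p<q^*$. The choice $r_*=\{1,\dots,q^*-1\}$, $s=\{1,\dots,q^*\}$ gives the parameters and the neighborhoods of their Theorem 2.3.

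\medskip
\textbf{Example 2:} \textit{(AIC and related criteria)} Let $\hat r$ minimize $\log RSS(r)+\#r\,\Upsilon_n/n$ over an arbitrary family $\RR$, where $\Upsilon_n\to\Upsilon\in(0,\infty)$. For correct $r$, the quantity $n\log(RSS(r)/RSS(f))$ equals $W_{n,r}+o_p(1)$. It is at most $P\Upsilon_n$ if $\hat r=r$, and at least $\Upsilon_n$ if $\hat r\supsetneq r$. So (S1) and (S2) hold at every $\theta$, with $K=2P\Upsilon$ and $\eta=\Upsilon/2$. The family need not contain a model with $P-1$ regressors.

\medskip
\textbf{Example 3:} \textit{(The procedures in Section 3 of LP)} There $\theta$ has exactly one zero coordinate, so that $\RR_\theta=\{r_*,f\}$. With probability tending to one, $\hat r$ agrees with the decision between these two models made by a $t$-test with critical value $c$. Hence (S0)--(S2) hold with $K=2c^2$ and $\eta=c^2/2$.

\section{Extensions to Arbitrary Model Selection Procedures}\label{s3}

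We now assume only (S0). Say that $r$ \emph{has a zero row} if some row of $A\Pi_r$ vanishes, that is, if some component of $A\vartheta$ is identically zero on $M_r$. Such a model is relevant. Let $\hat\Phi_n$ be the cdf of $N(0,\hat\sigma^2AQ_n^{-1}A')$. Throughout this section $s=f$.

\begin{theorem}\label{t2}
Suppose that (S0) holds.
\begin{enumerate}
\item If $P_{n,\theta,\sigma}(\hat r\in\RR_\theta^*)\to0$, then for all $\rho,\delta>0$
\[
\sup_{\vartheta\in B_n(\rho)}P_{n,\vartheta,\sigma}\Big(\sup_t|\hat\Phi_n(t)-G_{n,\vartheta,\sigma}(t)|>\delta\Big)\longrightarrow0 .
\]
\item Otherwise there are a subsequence of sample sizes and a set $E\subseteq\R^k$ with the following properties. If $k=1$, then $E$ has at most one element. If $k\ge2$, then $E$ lies in the zero set of a real-analytic function that is not identically zero, and so has Lebesgue measure zero. For every $t\notin E$ there are $\rho_0,\delta_0>0$ such that, along the subsequence, (\ref{eq:cons}) holds for every estimator that is consistent at $\theta$, and
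\begin{equation}\label{eq:half}
\liminf_n R_n(t,\delta_0,\rho_0)\ge1/2 .
\end{equation}
If in addition (S1) holds, or if the probability of selecting a model with a zero row tends to zero, then (\ref{eq:lower}) also holds along the subsequence, for some finite $C$ and all $\delta>0$.
\item If the probability of selecting a model with a zero row does not tend to zero, then (b) holds with $E=\emptyset$.
\end{enumerate}
\end{theorem}

In particular, the cdf as a whole is locally uniformly estimable in the sup-norm if and only if the condition in (a) holds. When $A=I_P$, every proper submodel has a zero row, so no argument is exceptional.

The next result settles when the exception occurs for $k=1$. Let
\[
\mathcal A=\{A\Pi_r:r\in\RR_\theta\}\setminus\{0,A\}.
\]
Let $\Omega_n$ be the event that the differences $A\hat\theta-A\tilde\theta(r)$, for $r\in\RR_\theta$ with $A\Pi_r\in\mathcal A$, are all positive or all negative.

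\begin{theorem}\label{t3}
Let $k=1$.
\begin{enumerate}
\item If (S0) holds and $\limsup_nP_{n,\theta,\sigma}(\{\hat r\in\RR_\theta^*\}\cap\Omega_n)>0$, then Theorem \ref{t2}(b) holds with $E=\emptyset$. If $\mathcal A$ has at most one element, this applies to every procedure covered by Theorem \ref{t2}(b).
\item If $\mathcal A$ has at least two elements, then for every $t_0\in\R$ there is a procedure, not involving $\sigma$, with the following properties for every $\sigma>0$. It satisfies (S0) and (S1) at every parameter value, $P_{n,\theta,\sigma}(\hat r\in\RR_\theta^*)$ has a positive limit, and
\begin{equation}\label{eq:escape}
\sup_{\vartheta\in\R^P}\Big|G_{n,\vartheta,\sigma}(t_0)-\Phi\Big(\frac{t_0}{\sigma(AQ^{-1}A')^{1/2}}\Big)\Big|\longrightarrow0 .
\end{equation}
Consequently, $\hat\Phi_n(t_0)$ is consistent uniformly over $\vartheta\in\R^P$.
\end{enumerate}
\end{theorem}

Part (b) applies at $\theta=0$ already when $P=2$, $Q=I_2$, $A=(1,1)$ and all submodels are candidates. It also applies to the nested family with $P=3$, $Q=I_3$ and $A=(1,1,1)$. By part (a), a procedure that escapes at $t_0$ must asymptotically avoid all relevant models on $\Omega_n$, however well they fit. Such procedures are counterexamples, and we do not recommend them. They resemble the similar tests with poor power of Andrews (2012).

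Consistent procedures such as BIC, which LP leave for later work, are covered by the following result.

\begin{proposition}\label{p4}
Suppose that $P_{n,\theta,\sigma}(\hat r=r)\to1$ for some $r\in\RR_\theta^*$. Then Theorem \ref{t2}(b) holds along the full sequence with $E=\emptyset$. In particular, (\ref{eq:lower}) holds at every $t$ if $r$ has no zero row. If $k=1$ and $A\Pi_r=0$, then $R_n(t,\delta,\rho)\to1/2$ for every $t$, every $0<\delta<1/2$ and all sufficiently large $\rho$.
\end{proposition}

So the constant in (\ref{eq:half}) cannot be improved in general. Furthermore, neither (S1) nor (S2) can be dropped from Theorem \ref{t1}. The last case of Proposition \ref{p4} satisfies (S0) and (S2) when $r$ is the smallest correct model, and the procedure in Theorem \ref{t3}(b) satisfies (S0) and (S1).

\section{Remarks and Extensions}\label{s4}

\begin{remark}\normalfont
No subsequence is needed in Theorem \ref{t2} if $P_{n,\theta+\gamma/\sqrt n,\sigma}(\hat r=r)$ converges for all $\gamma$ and $r$. The limit rule in Lemma \ref{l1} is then unique, by completeness of the Gaussian location family.
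\end{remark}

\begin{remark}\normalfont
For $k\ge2$ the exceptional set can contain a hyperplane. Take $Q_n=I_3$, let $A$ have rows $(1,1,0)$ and $(0,0,1)$, and apply the construction for Theorem \ref{t3}(b) to the first row, with submodels $\{1,3\}$ and $\{2,3\}$. The two components of $A\tilde\theta$ are independent, and the second is $\hat\theta_3$. So $G_{n,\vartheta,\sigma}(t)$ is uniformly estimable whenever the first coordinate of $t$ is $t_0$. Further orthogonal regressors give examples for every $k$.
\end{remark}

\begin{remark}\normalfont
The analysis in Appendix \ref{aC} concerns a single Gaussian location model, so it also applies at fixed $n$, with $Q=Q_n$ and $\theta=0$. If $k=1$ and $A\tilde\theta\ne A\hat\theta$ with positive probability, then $\vartheta\mapsto G_{n,\vartheta,\sigma}(t)$ is constant for at most one $t$. This is reminiscent of the convolution theorem of H\'ajek (1970), with equivariance required at only two arguments.
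\end{remark}

\begin{remark}\normalfont
Randomization is inessential in our constructions. For $n\ge P+2$ the direction of the residual vector is uniform on a sphere and independent of $(\hat\theta,\hat\sigma)$, so it can serve as the randomizing device.
\end{remark}

\section{Conclusions}\label{s5}

For the usual conservative procedures, the local minimax probability of an error larger than $\delta$ is $1-O(\delta)$ at every argument, and this order is exact. For a scalar target, the assertion that uniform estimation fails for every nontrivial procedure at every argument is false, but at most one argument can escape. Two questions remain open. We have not found the best constant $C$. For $k\ge2$ we have bounded the size of the exceptional set, but we have not characterized the families of models for which it is always empty.

\appendix

\section{Auxiliary Lemmas}\label{aA}

Equip $\R^P$ with the inner product $\langle x,y\rangle=x'Qy/\sigma^2$ and the associated norm $|\cdot|$. Orthogonality refers to this inner product from now on. Then $\varepsilon\sim N(0,\sigma^2Q^{-1})$ is a standard Gaussian vector. Under $\PP_\gamma$ let $Z=\gamma+\varepsilon$. Put $\Phi_*(t)=\PP(A\varepsilon\le t)>0$ and $w_r(z)=|z-\Pi_rz|^2$.

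A \emph{rule} is a family $\psi=(\psi_r)_{r\in\RR_\theta}$ of nonnegative measurable functions on $\R^P$ with sum one, identified up to null sets. The set of rules is compact and metrizable in the weak-$*$ topology of $L^\infty$. Given $Z$, choose $r$ with probability $\psi_r(Z)$ and set $T=A\Pi_rZ$. Define $g_\psi(\gamma,t)=\PP_\gamma(T\le t+A\gamma)$. Then
\begin{equation}\label{eq:g}
g_\psi(\gamma,t)-\Phi_*(t)=\sum_{r\in\RR_\theta^*}\EE_\gamma\,\psi_r(Z)\big[\one(A\Pi_rZ\le t+A\gamma)-\one(AZ\le t+A\gamma)\big].
\end{equation}
This expression is continuous in $\psi$.

For fixed $t$, a \emph{cell} is a maximal set of vectors $\gamma$ on which $\{j:(t+A\gamma)_j\ge0\}$ is constant. Cells are convex. The constraints in (\ref{eq:g}) that come from zero rows do not change within a cell, and every other constraint has a boundary of measure zero. Hence $g_\psi(\cdot,t)$ is continuous on each cell. It is continuous on $\R^P$ if $\psi_r=0$ for all $r$ with a zero row.

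We also use contiguity in the following form, which results from the Cauchy--Schwarz inequality. For every event $B$,
\begin{equation}\label{eq:contig}
P_{n,\theta+\gamma/\sqrt n,\sigma}(B)\le P_{n,\theta,\sigma}(B)^{1/2}\exp\big(\gamma'Q_n\gamma/(2\sigma^2)\big).
\end{equation}

\begin{lemma}\label{l1}
Assume (S0) and put $Z_n=\sqrt n(\hat\theta-\theta)$. Every subsequence has a further subsequence along which, for some rule $\psi$ and all $\gamma$ and $t$,
\[
G_{n,\theta+\gamma/\sqrt n,\sigma}(t)\to g_\psi(\gamma,t),\qquad
P_{n,\theta+\gamma/\sqrt n,\sigma}(\hat r=r,\,Z_n\in H_n)\to\EE_\gamma\psi_r(Z)\one(Z\in H).
\]
Here $r\in\RR_\theta$, and $H_n,H$ are any Borel sets with $\one_{H_n}\to\one_H$ a.e. Conditions (S1) and (S2) imply, respectively, that for all $r,r'\in\RR_\theta$
\begin{align}
\psi_r&=0\quad\text{a.e. on }\{w_r>K\},\label{eq:S1}\\
\psi_{r'}&=0\quad\text{a.e. on }\{w_r<\eta\}\text{ if }r'\supsetneq r.\label{eq:S2}
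\end{align}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{l1}:} The residual vector is independent of $\hat\theta$, and its law does not depend on $\gamma$. So $\psi_{n,r}(z)=P_{n,\theta+\gamma/\sqrt n,\sigma}(\hat r=r\mid Z_n=z)$ can be chosen free of $\gamma$. Pass to weak-$*$ limits $\psi_r$. The density of $Z_n\sim N(\gamma,\sigma^2Q_n^{-1})$ converges in $L^1$ to that of $Z$. This gives the second limit, and (S0) shows that the $\psi_r$ sum to one.

Incorrect models are negligible by (S0) and (\ref{eq:contig}). If $\hat r=r\in\RR_\theta$, then $\sqrt nA(\tilde\theta-\theta-\gamma/\sqrt n)=A\Pi_{n,r}Z_n-A\gamma$. Now $\Pi_{n,r}\to\Pi_r$, and $A\Pi_{n,r}$ has the same zero rows as $A\Pi_r$. Hence $\one(A\Pi_{n,r}z\le m)\to\one(A\Pi_rz\le m)$ a.e. for every $m$, which gives the first limit. Finally, $W_{n,r}$ is a quadratic form in $Z_n$ whose coefficients converge to those of $w_r$. So (\ref{eq:S1}) and (\ref{eq:S2}) follow from the second limit.\eop

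Part (a) of the next lemma is the contiguity argument of Leeb and P\"otscher (2006a). The other parts use the standard reduction to testing among finitely many hypotheses.

\begin{lemma}\label{l2}
Let $\theta\in M_s$, and suppose that $G_{n,\theta+\gamma/\sqrt n,\sigma}(t)\to g(\gamma)$ for all $\gamma$ along a subsequence. Let $\gamma_0,\gamma_1\in M_s$ satisfy $\|\gamma_i\|<\rho_0$ and $\Delta=|g(\gamma_1)-g(\gamma_0)|>0$. Put $\Gamma=1+|\gamma_1-\gamma_0|/\sqrt{2\pi}$. The following statements hold along the subsequence.
\begin{enumerate}
\item Relation (\ref{eq:cons}) holds for $\delta_0<\Delta/2$ and every estimator that is consistent at $\theta$.
\item $\liminf_nR_n(t,\delta,\rho_0,s)\ge1-\Gamma/2$ for $\delta<\Delta/2$.
\item If $g$ is continuous on the segment $[\gamma_0,\gamma_1]$, then (\ref{eq:lower}) holds with $C=2\Gamma/\Delta$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{l2}:} By (\ref{eq:contig}), a consistent estimator converges in probability to $g(0)$ under both $\theta+\gamma_0/\sqrt n$ and $\theta+\gamma_1/\sqrt n$. One of the values $g(\gamma_i)$ differs from $g(0)$ by at least $\Delta/2$. This proves (a).

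Suppose that the segment contains $N$ points whose $g$-values are pairwise more than $2\delta$ apart. For large $n$, the $N$ events that $\hat G_n(t)$ lies within $\delta$ of the respective estimands are disjoint. The sum of their probabilities, each under its own parameter, is thus at most the integral of the maximum of the $N$ densities of $Y$. The supremum of the standard Gaussian densities with means on a segment of length $b$ has integral $1+b/\sqrt{2\pi}$. Here $b\to|\gamma_1-\gamma_0|$, so one of the $N$ probabilities is at most $(\Gamma+o(1))/N$.

Taking $N=2$ gives (b). For (c) we may assume $\delta<\Delta/2$. Take $N=\lceil\Delta/(2\delta)\rceil$. The intermediate value theorem provides $N$ points whose values are spaced at distance $\Delta/(N-1)>2\delta$.\eop

The next lemma takes the place of Lemma A.1 of LP. Its first case follows their maximum principle. The second case is handled by penalization, which works in every dimension and does not require the result of Leeb (2002) used there.

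\begin{lemma}\label{l3}
Let $V$ be a Euclidean space. Let $F:V\to[0,1]$ be log-concave, upper semicontinuous and non-constant. Let $\chi:V\to[0,1]$ be measurable and positive a.e. in a neighborhood of zero. Then for some $\omega\in V$
\[
I(\omega)=\int_V\chi(w)\big[F(\omega)-F(\omega-w)\big]e^{\langle\omega,w\rangle-|w|^2/2}\,dw>0 .
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{l3}:} Suppose first that $F$ attains its supremum. The maximizers form a closed proper subset of $V$, and we let $\omega$ be a boundary point of it. The integrand is nonnegative. The set $\{w:F(\omega-w)<F(\omega)\}$ is open and has zero in its closure. Hence $I(\omega)>0$.

Suppose now that the supremum is not attained. For $0<\lambda<1$ let $\omega_\lambda$ maximize $F(\omega)e^{-\lambda|\omega|^2/2}$. As $\lambda\to0$ we have $F(\omega_\lambda)\to\sup F$, and therefore $|\omega_\lambda|\to\infty$ by upper semicontinuity. By optimality, $\lambda\omega_\lambda$ is a supergradient of the concave function $\log F$ at $\omega_\lambda$. That is,
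\[
F(\omega_\lambda-w)\le F(\omega_\lambda)e^{-\lambda\langle\omega_\lambda,w\rangle}\qquad(w\in V).
\]
The function $L(\omega)=\int\chi(w)e^{\langle\omega,w\rangle-|w|^2/2}dw$ is finite and convex. It tends to infinity as $|\omega|\to\infty$, because $\chi$ is positive near zero. For small $\lambda$ we obtain
\[
I(\omega_\lambda)\ge F(\omega_\lambda)\big[L(\omega_\lambda)-L((1-\lambda)\omega_\lambda)\big]\ge\lambda F(\omega_\lambda)\big[L(\omega_\lambda)-L(0)\big]>0 .
\]
This completes the proof.\eop

\begin{lemma}\label{l4}
Let $\psi$ satisfy (\ref{eq:S1}) and let $s$ be irrelevant. If $\gamma_0\in M_s$ and $g_\psi(\gamma_0,t)\ne\Phi_*(t)$, then the cell of $\gamma_0$ contains a point $\gamma_1\in M_s$ with $g_\psi(\gamma_1,t)\ne g_\psi(\gamma_0,t)$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{l4}:} Since $A=A\Pi_s$, the matrix $A$ maps $M_s$ onto $\R^k$. Consider the $h\in M_s$ for which $(Ah)_j>0$ when $(t+A\gamma_0)_j\ge0$, and $(Ah)_j<0$ otherwise. They form a non-empty open subset of $M_s$. No relevant $r$ contains $s$, so we can choose such an $h$ outside all relevant $M_r$. The ray $\gamma_0+\lambda h$, $\lambda\ge0$, stays in the cell. By (\ref{eq:g}) and (\ref{eq:S1}),
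\[
|g_\psi(\gamma_0+\lambda h,t)-\Phi_*(t)|\le\sum_{r\in\RR_\theta^*}\PP\big(w_r(\gamma_0+\lambda h+\varepsilon)\le K\big),
\]
which tends to zero as $\lambda\to\infty$.\eop

\section{Proofs for Section \ref{s2}}\label{aB}

\noindent\textbf{Proof of Theorem \ref{t1}:} For the upper bound, put $N=\lceil1/(2\delta)\rceil$ and choose one of the numbers $(2i-1)\delta$, $1\le i\le N$, uniformly at random. The error probability is at most $1-1/N\le1/(1+2\delta)$.

For the other claims let $\Psi$ be the set of rules that satisfy (\ref{eq:S1}) and (\ref{eq:S2}). It is weak-$*$ compact. We show that, for every $\psi\in\Psi$, the function $g_\psi(\cdot,t)$ is not identically $\Phi_*(t)$ on $M_s$. Suppose that it is.

\emph{Step 1: Reduction to one submodel.} As in the proof of Lemma A.4 of LP, we move the parameter to infinity within $M_{r_*}$. Since $\psi$ need not be translation invariant, we also average, as in the Hunt--Stein argument. Let $\pi_i$ be the uniform distribution on the cube $\{h\in M_{r_*}:i\le h_j\le2i\text{ for }j\in r_*\}$, and put $\psi^i(z)=\int\psi_{r_*}(z+h)\pi_i(dh)$. Let $\bar\psi$ be a weak-$*$ accumulation point of $\psi^i$ as $i\to\infty$. For fixed $h\in M_{r_*}$ we have $\psi^i(\cdot+h)-\psi^i\to0$ uniformly. Hence $\bar\psi(z)=\chi_0(z-\Pi_{r_*}z)$ a.e., for a measurable $\chi_0:M_{r_*}^\perp\to[0,1]$.

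If $r\not\supseteq r_*$, then $w_r(z+h)\to\infty$ as $i\to\infty$, uniformly over $h$ in the cube and $z$ in bounded sets. By (\ref{eq:S1}), such models do not contribute to the averages in the limit. By (\ref{eq:S2}), models $r\supsetneq r_*$ have weight zero on the set $\{w_{r_*}<\eta\}$, which is invariant under shifts in $M_{r_*}$. It follows that $\chi_0(w)=1$ for almost all $w$ with $|w|^2<\eta$.

By maximality, no member of $\RR_\theta^*$ other than $r_*$ contains $r_*$. Let $\gamma\in M_s$. Evaluate (\ref{eq:g}) at $\gamma+h\in M_s$, integrate with respect to $\pi_i$, and pass to the limit. Since $\Pi_{r_*}h=h$, we get
\begin{equation}\label{eq:two}
0=\EE_\gamma\,\chi_0(Z-\Pi_{r_*}Z)\big[\one(A\Pi_{r_*}Z\le t+A\gamma)-\one(AZ\le t+A\gamma)\big].
\end{equation}

\emph{Step 2: A contradiction.} Put $V=M_s\cap M_{r_*}^\perp$ and take $\gamma=\omega\in V$. Write $Z=\varepsilon_*+w+\zeta$, with independent components in $M_{r_*}$, $V$ and $M_s^\perp$. Here $\varepsilon_*$ and $\zeta$ are standard Gaussian, $w\sim N(\omega,I_V)$, and $A\zeta=0$. For $v\in V$ define
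\[
F(v)=\PP(A\varepsilon_*\le t+Av),\qquad\chi(v)=\EE\chi_0(v+\zeta).
\]
Conditioning on $w$ turns (\ref{eq:two}) into $\EE\chi(w)[F(\omega)-F(\omega-w)]=0$. That is, $I(\omega)=0$ for all $\omega\in V$.

The function $\chi$ is positive a.e. near zero. The function $F$ is upper semicontinuous by Fatou's lemma. It is log-concave because marginals of log-concave functions are log-concave (Pr\'ekopa (1973)). It is not identically zero, because $\EE F(\omega-w)=\Phi_*(t)$. Its infimum is zero, because $A(\Pi_s-\Pi_{r_*})=A-A\Pi_{r_*}\ne0$ shows that $A$ does not vanish on $V$. This contradicts Lemma \ref{l3}.

\emph{Step 3: Uniform constants.} By Lemma \ref{l4}, every $\psi\in\Psi$ now has two points of $M_s$ in a common cell at which $g_\psi(\cdot,t)$ takes different values. The difference is continuous in $\psi$. By compactness, there are finitely many such pairs and a $\Delta>0$ such that every $\psi\in\Psi$ gives a difference of at least $\Delta$ for one of the pairs. Choose $\rho_0$ larger than the Euclidean norms of all these points, put $\delta_0=\Delta/3$, and let $C$ be the largest of the numbers $2\Gamma/\Delta$.

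By Lemmas \ref{l1} and \ref{l2}, every subsequence has a further subsequence along which (\ref{eq:cons}) and (\ref{eq:lower}) hold with these constants. Hence they hold along the full sequence. There are only finitely many possibilities for $(\RR_\theta,r_*,s)$, so the constants can be chosen independently of them.\eop

\section{Proofs for Section \ref{s3}}\label{aC}

We first introduce coordinates for the case $k=1$. Rescale $A$ and $t$ so that $Az=\langle a,z\rangle$ with $|a|=1$. Then $\Phi_*=\Phi$. Write $z=xa+y$ with $y\perp a$.

Let $r\in\RR_\theta$ satisfy $A\Pi_r\in\mathcal A$. Put $d_r=a-\Pi_ra$ and $\alpha_r=|\Pi_ra|^2\in(0,1)$. Since $\langle d_r,a\rangle=|d_r|^2=1-\alpha_r$, we have
\begin{equation}\label{eq:contract}
T_r:=A\Pi_rz=x_r(y)+\alpha_r\big(x-x_r(y)\big),\qquad x_r(y)=-\langle d_r,y\rangle/|d_r|^2 .
\end{equation}
Thus, for given $y$, model $r$ moves the unrestricted estimate $x$ towards the point $x_r(y)$. With sums over these $r$, define the downward and upward crossings of a level $m$ by
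\begin{align*}
D_t(m,y)&=\sum_r\int\psi_r(xa+y)\,\one(T_r\le m<x)\,\phi(x-m+t)\,dx,\\
U_t(m,y)&=\sum_r\int\psi_r(xa+y)\,\one(x\le m<T_r)\,\phi(x-m+t)\,dx .
\end{align*}
Both lie in $[0,1]$. By (\ref{eq:contract}),
\begin{equation}\label{eq:ends}
U_t(m,y)=0\ \text{ if }m\ge\max_rx_r(y),\qquad D_t(m,y)=0\ \text{ if }m\le\min_rx_r(y).
\end{equation}
Suppose that $\psi_r=0$ whenever $A\Pi_r=0$. For $\nu\perp a$, let $\EE_\nu$ denote expectation over $y\sim N(\nu,I_{a^\perp})$. Then (\ref{eq:g}) becomes
\begin{equation}\label{eq:flux}
g_\psi\big((m-t)a+\nu,t\big)-\Phi(t)=\EE_\nu\big[D_t(m,y)-U_t(m,y)\big].
\end{equation}

\begin{lemma}\label{l5}
Let $k=1$. Suppose that $\psi_r=0$ whenever $A\Pi_r=0$, and that $\psi_r\ne0$ for some $r\in\RR_\theta^*$. Then $g_\psi(\cdot,t)$ is constant for at most one $t$. If there is such a $t$, then for all $r\in\RR_\theta^*$ we have $\psi_r=0$ a.e. on
\[
\Omega=\{x>\max\nolimits_{r'}x_{r'}(y)\}\cup\{x<\min\nolimits_{r'}x_{r'}(y)\}.
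\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{l5}:} Suppose that (\ref{eq:flux}) is constant in $(m,\nu)$. By (\ref{eq:ends}), letting $m\to\infty$ shows that the constant is nonnegative, and letting $m\to-\infty$ shows that it is nonpositive. Hence
\begin{equation}\label{eq:balance}
\EE_\nu D_t(m,y)=\EE_\nu U_t(m,y)\qquad\text{for all }m,\nu .
\end{equation}

Fix $m$ and $\nu$, and let $\bar D_t$ and $\bar U_t$ be the two sides of (\ref{eq:balance}) divided by $\phi(t)$. We have
\[
\phi(x-m+t)/\phi(t)=e^{-(x-m)^2/2}\,e^{-t(x-m)} .
\]
Therefore $\bar U_t$ is nondecreasing in $t$, while $\bar D_t$ is strictly decreasing unless it vanishes identically. If (\ref{eq:balance}) holds for $t_1<t_2$, then $\bar D_{t_1}=\bar U_{t_1}\le\bar U_{t_2}=\bar D_{t_2}$. So all four quantities are zero, for every $m$. For almost every $z$ there is a rational $m$ strictly between $T_r$ and $x$. Hence $\psi_r=0$ a.e. for all $r\in\RR_\theta^*$, a contradiction.

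For the second claim we use completeness of the Gaussian location family (Lehmann and Romano (2005, Theorem 4.3.1)). For each rational $m$, (\ref{eq:balance}) gives $D_t(m,y)=U_t(m,y)$ for almost all $y$. By (\ref{eq:ends}), $D_t(m,y)=0$ for almost all $y$ and all rational $m>\max_{r'} x_{r'}(y)$. Every $x>\max_{r'}x_{r'}(y)$ satisfies $T_r\le m<x$ for some such $m$. So $\psi_r=0$ a.e. on this part of $\Omega$. The other part is treated in the same way.\eop

\noindent\textbf{Proof of Theorem \ref{t2}:} (a) By (\ref{eq:contig}), a correct and irrelevant model is selected with probability tending to one, uniformly over $B_n(\rho)$. For such a model $r$ we have $\sqrt nA(\tilde\theta(r)-\hat\theta)=A(\Pi_{n,r}-I)Z_n$. This tends to zero in probability, uniformly over $B_n(\rho)$. Hence $G_{n,\vartheta_n,\sigma}$ converges weakly to the continuous cdf $\Phi_*$ for every sequence $\vartheta_n\in B_n(\rho)$, and so it converges uniformly in $t$. Also $\sup_t|\hat\Phi_n(t)-\Phi_*(t)|\to0$ in probability, and the law of $\hat\Phi_n$ does not depend on $\vartheta$.

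\smallskip
(b) and (c). By Lemma \ref{l1} there is a subsequence with limit rule $\psi$ such that $\psi_r\ne0$ for some $r\in\RR_\theta^*$. In the situation of (c) we can arrange that this $r$ has a zero row. Put
\[
E=\{t:g_\psi(\cdot,t)\text{ is constant}\},\qquad J(m,\gamma)=\PP_\gamma(T\le m).
\]

\emph{Case 1: $\psi_r\ne0$ for some $r$ whose $j$-th row is zero.} We use a discontinuity, as in Lemma A.5 of LP. Choose $m$ with $m_j=0$ and with the other coordinates so large that $\PP_0(T\le m,\,T_j=0)>0$. This probability is then positive under every $\PP_\gamma$. Given $t$, choose $\gamma_0$ and $h$ with $t+A\gamma_0=m$ and $Ah=e_j$. Since $\PP_\gamma$ is continuous in $\gamma$ in total variation, we get as $\lambda\downarrow0$
\[
g_\psi(\gamma_0,t)-g_\psi(\gamma_0-\lambda h,t)=J(m,\gamma_0)-J(m-\lambda e_j,\gamma_0-\lambda h)\to\PP_{\gamma_0}(T\le m,\,T_j=0)>0 .
\]
Thus $E=\emptyset$. Apply Lemma \ref{l2}(a),(b) to $\gamma_0$ and $\gamma_0-\lambda h$, and let $\lambda\downarrow0$, so that $\Gamma\to1$. This gives (\ref{eq:cons}) and (\ref{eq:half}). If (S1) holds, Lemma \ref{l4} with $s=f$ and Lemma \ref{l2}(c) give (\ref{eq:lower}), after enlarging $\rho_0$ if necessary.

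\emph{Case 2: $\psi_r=0$ for all $r$ with a zero row.} Now $g_\psi(\cdot,t)$ is continuous. For $t\notin E$, Lemma \ref{l2}(a),(c) gives (\ref{eq:cons}) and (\ref{eq:lower}), and hence (\ref{eq:half}) for small $\delta_0$. If $k=1$, then $E$ has at most one element by Lemma \ref{l5}.

Let $k\ge2$, and let $A^+$ be a right inverse of $A$. For fixed $m$, the function $J(m,\cdot)$ is the convolution of a bounded function with a Gaussian density, so it is real-analytic. Hence for all $\gamma,\gamma'$ the function
\[
t\mapsto g_\psi(\gamma-A^+t,t)-g_\psi(\gamma'-A^+t,t)=J(A\gamma,\gamma-A^+t)-J(A\gamma',\gamma'-A^+t)
\]
is real-analytic. The set $E$ is the intersection of the zero sets of these functions. If they all vanished identically, we would have $E=\R^k$. Choose $r$ with $\psi_r\ne0$ and $j$ such that the $j$-th rows of $A\Pi_r$ and $A$ differ. Letting the coordinates of $t$ other than $t_j$ tend to infinity, we would find that $\PP_\gamma(T_j\le t_j+(A\gamma)_j)$ is constant in $\gamma$ for every $t_j$. This contradicts Lemma \ref{l5}, applied to the $j$-th row of $A$.\eop

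\noindent\textbf{Proof of Theorem \ref{t3}:} (a) By Theorem \ref{t2}(c) we may assume that models with a zero row are selected with vanishing probability. Then $\mathcal A\neq\emptyset$. As a function of $Z_n$, the indicator of $\Omega_n$ converges a.e. to that of $\Omega$. By Lemma \ref{l1} there is thus a limit rule for which some $\psi_r$, $r\in\RR_\theta^*$, does not vanish a.e. on $\Omega$. Lemma \ref{l5} gives $E=\emptyset$. If $\mathcal A$ has one element, the complement of $\Omega$ is a null set. If $\mathcal A$ is empty, $\Omega_n$ is the sure event. This proves the last claim in (a).

\smallskip
(b) Choose $r_1,r_2\in\RR_\theta$ that give different elements of $\mathcal A$, and write $d_i,\alpha_i,x_i$ for the corresponding quantities. Put $r_0=r_1\cap r_2$. We may assume that $AQ^{-1}A'=1$, and in Steps 1 and 2 we take $\sigma=1$. Define
\[
\xi=x-x_1(y)=\langle d_1,z\rangle/|d_1|^2,\qquad\ell=x_2(y)-x_1(y)=\xi-\langle d_2,z\rangle/|d_2|^2 .
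\]
The linear function $\ell$ of $y$ is not identically zero. Otherwise $d_1/|d_1|^2=d_2/|d_2|^2$, and so $d_1=d_2$. By (\ref{eq:contract}), the two submodels move $\xi$ to
\[
h_1(\xi)=\alpha_1\xi\qquad\text{and}\qquad h_2(\xi)=\ell-\alpha_2(\ell-\xi).
\]
On $[0,\ell]$ they move in opposite directions. We balance the crossings by means of a stationary Markov chain.

\emph{Step 1: A bounded stationary density.} Choose $\ell_0\ge1$ so large that
\begin{equation}\label{eq:ell}
\sum_{i=1}^2\alpha_i^{-1}\exp\big(-(1-\alpha_i)^2\ell_0^2/8\big)\le1/2 .
\end{equation}
Let $S=\{(\xi,\ell):\ell_0\le\ell\le\ell_0+1,\ 0\le\xi\le\ell\}$. Split $S$ into $S_1=S\cap\{\xi>\ell/2\}$ and $S_2=S\setminus S_1$. Consider the following Markov chain on $S$. The coordinate $\ell$ stays fixed. From a state in $S_i$, the coordinate $\xi$ moves towards $h_i(\xi)$ by the distance $\min\{\Lambda,|\xi-h_i(\xi)|\}$, where $\Lambda$ is drawn independently with $\PP(\Lambda>v)=e^{-v^2/2}$ for $v\ge0$.

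Start from the density $1/\ell$ on $S$. We claim that after any number of steps the chain has a density bounded by $2$. Suppose this is true at some step. On $S_i$ we have $|\xi-h_i(\xi)|\ge(1-\alpha_i)\ell_0/2$, and $h_i$ has slope $\alpha_i$. By (\ref{eq:ell}), the moves that reach $h_i(\xi)$ contribute at most $2\cdot\frac12=1$ to the next density. The shorter moves contribute at most $1$, because the density $ve^{-v^2/2}$ of $\Lambda$ is bounded by $1$ and the marginal density of $\ell$ equals $1$. This proves the claim.

We now use the Krylov--Bogolyubov argument. Let $p$ be a weak-$*$ accumulation point in $L^\infty(S)$ of the Ces\`aro means of these densities, extended by zero outside $S$. Then $0\le p\le2$ and $\int p=1$. Under the $N$-th Ces\`aro mean, one step changes the expectation of a bounded measurable function by $O(1/N)$. So $p$ is stationary.

Under stationarity, downward and upward crossings of a level $m$ are equally likely, conditionally on $\ell$. With $p_i=p\one_{S_i}$, this means that
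\begin{equation}\label{eq:stat}
\int p_1(\xi,\ell)\one(h_1(\xi)\le m<\xi)e^{-(\xi-m)^2/2}d\xi=\int p_2(\xi,\ell)\one(\xi\le m<h_2(\xi))e^{-(\xi-m)^2/2}d\xi .
\end{equation}
This holds for almost all $\ell$ and all rational $m$, and then by continuity for almost all $\ell$ and all $m$.

\emph{Step 2: A rule with constant cdf at $\tau$.} For $\tau\in\R$ and $i=1,2$ put
\[
\psi_i^\tau(z)=\tfrac12e^{-|\tau|(\ell_0+1)}\,p_i(\xi,\ell)\,e^{\tau\xi}\,\one\big(w_{r_0}(z-\xi a)\le K_0\big),
\]
where $K_0$ is so large that $\psi_1^\tau+\psi_2^\tau$ is not a.e. zero. This sum is at most $1$. Let $\psi^\tau$ be the rule that chooses $r_i$ with probability $\psi_i^\tau$, and $f$ otherwise. The functions $\psi_i^\tau$ are invariant under shifts in $M_{r_0}$, because $d_1,d_2\perp M_{r_0}$. They vanish outside a bounded distance from $M_{r_0}$.

The indicator in $\psi_i^\tau$ depends only on $y$, since $z-\xi a=y+x_1(y)a$. With $m'=m-x_1(y)$ we also have
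\[
e^{\tau\xi}\phi(x-m+\tau)=\phi(\tau)\,e^{\tau m'}\,e^{-(\xi-m')^2/2}.
\]
Hence $D_\tau(m,y)$ and $U_\tau(m,y)$ are the two sides of (\ref{eq:stat}) at level $m'$, multiplied by a common factor. They agree for almost all $y$, because $\ell$ is a non-zero linear function of $y$. By (\ref{eq:flux}),
\begin{equation}\label{eq:const}
g_{\psi^\tau}(\gamma,\tau)=\Phi(\tau)\qquad\text{for all }\gamma\in\R^P .
\end{equation}

\emph{Step 3: The procedure.} Select $r_i$ with probability $\psi_i^{t_0/\hat\sigma}(\sqrt n\hat\theta/\hat\sigma)$, and select $f$ otherwise. If $\vartheta\notin M_{r_0}$, then $f$ is selected with probability tending to one. If $\vartheta\in M_{r_0}$, all three models are correct. So (S0) holds everywhere. Condition (S1) holds because $\sqrt n\hat\theta/\hat\sigma$ is within a bounded distance of $M_{r_0}$ whenever a submodel is selected.

The selection probabilities and $G_{n,\vartheta,\sigma}$ are unchanged if $\vartheta$ is shifted within $M_{r_0}$. For (\ref{eq:escape}) it therefore suffices to consider $\vartheta_n=\gamma_n/\sqrt n$ with $\gamma_n\perp M_{r_0}$, where either $|\gamma_n|\to\infty$ or $\gamma_n\to\gamma$. In the first case $f$ is selected with probability tending to one, and $G_{n,\vartheta_n,\sigma}(t_0)\to\Phi(t_0/\sigma)$.

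In the second case, the conditional probability of selecting $r_i$ given $\sqrt n\hat\theta=z$ is $\EE\psi_i^{t_0/\hat\sigma}(z/\hat\sigma)$, where the expectation is over $\hat\sigma$. This converges locally in $L^1$ to $\psi_i^{t_0/\sigma}(z/\sigma)$, because $\hat\sigma\to\sigma$ in probability and dilation is continuous in $L^1$. None of the three models has a zero row, so the argument for Lemma \ref{l1} applies with $\gamma_n\to\gamma$ in place of a fixed $\gamma$. It shows that $G_{n,\vartheta_n,\sigma}(t_0)$ converges to the left-hand side of (\ref{eq:const}) at $(\gamma/\sigma,t_0/\sigma)$, which equals $\Phi(t_0/\sigma)$. This proves (\ref{eq:escape}). The same convergence with $\gamma_n=0$ shows that, at $\theta\in M_{r_0}$, the probability of selecting $r_1$ or $r_2$ has a positive limit.\eop

\noindent\textbf{Proof of Proposition \ref{p4}:} The only limit rule is $\psi_r\equiv1$, so no subsequence is needed. We have
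\[
g_\psi(\gamma,t)=\PP\big(A\Pi_r\varepsilon\le t+A(I-\Pi_r)\gamma\big).
\]
The infimum over $\gamma$ is zero because $r$ is relevant. The average over a standard Gaussian $\gamma$ is $\Phi_*(t)>0$. Hence $E=\emptyset$ in the proof of Theorem \ref{t2}.

Let $k=1$ and $A\Pi_r=0$. By (\ref{eq:contig}), $G_{n,\theta+\gamma/\sqrt n,\sigma}(t)-\one(t+A\gamma\ge0)\to0$ uniformly over $\|\gamma\|<\rho$. Choosing between $0$ and $1$ by a fair coin gives $\limsup_n R_n(t,\delta,\rho)\le1/2$. If $\rho$ is so large that the ball meets the hyperplane $t+A\gamma=0$, apply Lemma \ref{l2}(b) to points on either side of it. Here $\Delta=1$, and $\Gamma$ can be made arbitrarily close to $1$. This gives the matching lower bound.\eop

\section{References}

\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andrews, D.~W.~K. (2012): Similar-on-the-boundary tests for moment inequalities exist, but have poor power. Cowles Foundation Discussion Paper 1815R.

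H\'ajek, J. (1970): A characterization of limiting distributions of regular estimates. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 14, 323--330.

Leeb, H. (2002): On a differential equation with advanced and retarded arguments. \emph{Communications on Applied Nonlinear Analysis} 9, 77--86.

Leeb, H. \& B.~M. P\"otscher (2006a): Performance limits for estimators of the risk or distribution of shrinkage-type estimators, and some general lower risk-bound results. \emph{Econometric Theory} 22, 69--97.

Leeb, H. \& B.~M. P\"otscher (2006b): Can one estimate the conditional distribution of post-model-selection estimators? \emph{Annals of Statistics} 34, 2554--2591.

Leeb, H. \& B.~M. P\"otscher (2008): Can one estimate the unconditional distribution of post-model-selection estimators? \emph{Econometric Theory} 24, 338--376. arXiv:0704.1584.

Lehmann, E.~L. \& J.~P. Romano (2005): \emph{Testing Statistical Hypotheses}, 3rd ed. Springer.

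P\"otscher, B.~M. (2006): The distribution of model averaging estimators and an impossibility result regarding its estimation. \emph{IMS Lecture Notes--Monograph Series} 52, 113--129.

P\"otscher, B.~M. \& H. Leeb (2009): On the distribution of penalized maximum likelihood estimators: the LASSO, SCAD, and thresholding. \emph{Journal of Multivariate Analysis} 100, 2065--2082.

Pr\'ekopa, A. (1973): On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum (Szeged)} 34, 335--343.

\end{document}
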